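\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\U{\mathbf{U}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\p{\partial}
\newcommand\op[1]{\operatorname{#1}}
\newcommand\cP{\mathcal{P}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cO{\mathcal{O}}

\title{Polynomial Invariants and Field Theories on Carrollian Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

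\begin{document}
\maketitle

\begin{abstract}
We classify the multilinear differential operators and interaction vertices of any order that are invariant under the supertranslations of a 3-dimensional Carrollian spacetime. Over the ring of time derivatives, the $N$-point vertices form a module of rank $N^{N-2}$, the number of labelled trees, and all of them are obtained from one explicit generating function. The algebraic core is an extension of Haiman's $(n+1)^{n-1}$ theorem to arbitrary non-resonant weights, which proves a conjecture of Bergeron, Garsia and Wallach. The same method gives a cluster decomposition of all solutions of the supertranslation Ward identities. In higher dimensions as well, we find the sharp bound on the number of spatial derivatives in a vertex, and we prove a Carrollian Lovelock theorem: second-order Euler--Lagrange equations for the metric contain no spatial derivatives.
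\end{abstract}

\section{Introduction}

A \textit{Carrollian structure} on a manifold $M$ of dimension $d+1$ consists of a nowhere zero vector field $K$ and a positive semi-definite symmetric tensor $g$ that degenerates exactly along $K$. For $d=2$ this is the geometry of Killing horizons and of null infinity. It is also what remains of Lorentzian geometry when the speed of light tends to zero \cite{Hen,HOOS}. In \textit{adapted coordinates} we have $K=\p_t$ and $g=g_{ij}(x,t)\,dx^idx^j$. Such coordinates are unique up to a change of $x$ and a \textit{supertranslation}
\[
(x,t)\mapsto(x,t+b(x)).
\]
Supertranslations rule out a natural connection. Hence invariants and Lagrangians cannot be listed by contracting covariant derivatives, as they are in Riemannian geometry.

Kruglikov, Schneider and Steneker \cite{KSS} found generators for the rational differential invariants of generic Carrollian spacetimes, and proposed them as a source of invariant actions. Their invariant frames are singular where the intrinsic torsion $q_1=L_Kg$ vanishes. This happens on flat space, on every Killing horizon, and at null infinity in a Bondi frame. A theory that can be expanded about such a background requires invariants that are polynomial in the fields.

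Much less is known about these. Expressions containing only time derivatives, called \textit{ultralocal}, are always invariant. Interactions with spatial derivatives were discovered in \cite{BDKRS,KOP,EGHS}; the basic one is built from the bracket
\begin{equation}\label{bracket}
\{\phi,\psi\}_i=\p_t\phi\,\p_i\psi-\p_i\phi\,\p_t\psi .
\end{equation}
Such terms allow fields to propagate although the light cone has collapsed \cite{EGHS}. They are discussed at the quantum level in \cite{Cotler}, and a no-go result for a single minimally coupled scalar is given in \cite{Bruce}. To our knowledge, no classification in arbitrary order was available.

In this paper we determine how far a Carrollian theory can depart from ultralocality. Let $\cP_n$ be the space of $n$-linear differential operators with constant coefficients that commute with supertranslations. It is a module over $\R[\omega_1,\dots,\omega_n]$, where the \textit{energy} $\omega_a$ acts as $\p_t$ on the $a$-th argument. In Section \ref{S2} we show that $\cP_n$ describes the invariant vertices with $N=n+1$ fields and the natural operators on spacetimes with $q_1=0$. It also contains the Taylor coefficients of all differential invariants that are regular at $q_1=0$. For every $d$, an element of $\cP_n$ has at most $\binom n2$ spatial derivatives, and this bound is attained.

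Section \ref{S3} gives the classification for $d=2$. Here $\cP_n$ is dual to the family of algebras
\[
R_\omega=\C[x_1,y_1,\dots,x_n,y_n]\Big/\Bigl(\sum_a\omega_ax_a^iy_a^j\ :\ i+j>0\Bigr).
\]
When all energies are equal, this is the ring of diagonal coinvariants, which has dimension $(n+1)^{n-1}$ by a theorem of Haiman \cite{H2}. Bergeron, Garsia and Wallach \cite[\S10]{BGW} conjectured, on the basis of computer experiments, that
\[
\dim R_\omega=(n+1)^{n-1}\quad\text{whenever no nonempty subset of the $\omega_a$ sums to zero.}
\]
We prove this in Theorem \ref{weighted}. The proof rests on Haiman's theorems about the isospectral Hilbert scheme, and follows him in using a Koszul complex of tautological bundles. The new step is to add one more point, of energy $-\sum\omega_a$, as suggested by the passage from an operator to its vertex. On the Hilbert scheme of $n+1$ points the equations of $R_\omega$ become a regular section of a vector bundle that does not depend on $\omega$.

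It follows that the $N$-point vertices have rank $N^{N-2}$. Theorem \ref{FFT} produces all of them from a closed formula, allowing division by sums of energies. Theorem \ref{Ward} treats all energies at once and decomposes every solution of the supertranslation Ward identities into clusters, with multiplicities counted by labelled forests. For two and three points, the Ward identities of the Poincar\'e group were studied in \cite{DFHR}.

Finally, in Section \ref{S4} we turn to actions for $(g,K)$ itself, with any $d\ge2$ and no restriction on the torsion. Lovelock's theorem \cite{Lov} lists the second-order field equations for a nondegenerate metric. Theorem \ref{Lovelock} is its Carrollian counterpart: such equations are always ultralocal, and for everywhere defined Lagrangians they come from a function of the intrinsic torsion alone.

\section{Invariant operators on the screen bundle}\label{S2}

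As in \cite{KSS}, we denote the screen bundle by $\U=TM/\langle K\rangle$, put $q_l=L_K^lg$, and write $Q_1=g^{-1}q_1\in\op{End}(\U)$. In adapted coordinates, the components of a tensor field on $\U$ transform under supertranslations as scalar functions. This applies to $g_{ij}$ too, so the scalar case is the basic one.

\subsection{Symbols and the reduction to supertranslations}

An $n$-linear differential operator $P(\phi_1,\dots,\phi_n)$ with constant coefficients, acting on functions of $(x,t)$, is identified with its symbol $P(\omega,k)$. Here $\omega_a$ stands for $\p_t$, and $k_a=(k_{a1},\dots,k_{ad})$ for the spatial gradient, both acting on $\phi_a$. The total degree in $k$ is the \textit{spatial order}.

\begin{definition}
We denote by $\cP_n\subset\R[\omega,k]$ the set of operators that commute with all supertranslations.
\end{definition}

Let $z_1,\dots,z_n$ be points of $\R^d$. For $F\in\R[\omega,z]$ put $\langle P,F\rangle=P(\omega,\p_z)F|_{z=0}\in\R[\omega]$, and define the ideal
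\[
\cI=\Bigl(\sum_{a=1}^n\omega_az_a^\alpha\ :\ |\alpha|>0\Bigr)\subset\R[\omega,z].
\]

\begin{lemma}\label{symbols}
The following are equivalent:
\begin{enumerate}[label=(\alph*),nosep]
\item $P\in\cP_n$;
\item the form $P(\phi_1,\dots,\phi_n)(0)$ is invariant under the supertranslations with $b(0)=0$;
\item $\langle P,\cI\rangle=0$.
\end{enumerate}
In particular, $\cP_n$ is an $\R[\omega]$-module, graded by the degrees in $\omega$ and in $k$.
\end{lemma}

\begin{proof}
Since $P$ commutes with all translations, (a) and (b) are equivalent. Only a finite jet of $b$ enters (b), so we may take $b$ polynomial. The infinitesimal form of (b) is
\[
\sum_aP(\phi_1,\dots,b\,\p_t\phi_a,\dots,\phi_n)(0)=0 .
\]
It suffices to test this on $\phi_a=e^{\omega_at}F_a(x)$ with polynomial $F_a$, because these functions span every jet space. The left-hand side becomes $\bigl\langle P,\sum_a\omega_ab(z_a)\cdot\prod_cF_c(z_c)\bigr\rangle$, which gives (c).
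\end{proof}

If $q_1=0$, then $g$ is locally the pull-back of a Riemannian metric on the space of orbits of $K$. Let $\mathcal C$ be the algebra of polynomials in the Taylor coefficients of this metric in normal coordinates. By a \textit{natural operator} on such spacetimes we mean a coordinate-independent operator whose coefficients at the centre of normal coordinates are universal elements of $\mathcal C$.

\begin{proposition}\label{reduction}\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item The supertranslation invariant $(n+1)$-linear local actions with constant coefficients (the \emph{vertices}) are the integrals $\int\phi_{n+1}P(\phi_1,\dots,\phi_n)\,dx\,dt$ with a unique $P\in\cP_n$.
\item On spacetimes with $q_1=0$, the natural $n$-linear operators from screen tensors of types $V_1,\dots,V_n$ to screen tensors of type $V$ form the space
$\bigl(\mathcal C\otimes\cP_n\otimes\op{Hom}(V_1\otimes\dots\otimes V_n,V)\bigr)^{O(d)}$.
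\item Let $I$ be a differential invariant of $(g,K)$ with values in screen tensors or tensor densities. Suppose that $I$ is smooth near the jet of a metric $g^0$ independent of $t$. Then every component of the $n$-th differential of $I$ at this jet belongs to $\cP_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Integration by parts brings an action uniquely to the stated form. Supertranslations preserve $dx\,dt$, so the action is invariant exactly when $P$ commutes with them.

(ii) Take adapted coordinates centred at a given point, with $x$ normal. They are unique up to $O(d)$ and the supertranslations with $b(0)=0$. The latter act trivially on $\mathcal C$ and on the value of the operator at the centre, and they act on each component of each argument as on a scalar. Now apply Lemma \ref{symbols}.

(iii) The supertranslations with $b(0)=0$ fix the jet of $g^0$ and act linearly on the jet of each $g_{ij}$. Hence they preserve every component of every differential of $I$.
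\end{proof}

\begin{remark}
Differential forms and vector fields on $M$ reduce to the same problem. On these a supertranslation acts by $b\,\p_t+(\p_ib)B^i$, with constant matrices satisfying $B^iB^j=0$. The operators $\mathcal D_\pm=\p_t\pm B^i\p_i$ satisfy
\[
\mathcal D_-\circ(b\,\p_t+(\p_ib)B^i)=b\,\p_t\circ\mathcal D_-,\qquad \mathcal D_+\mathcal D_-=\p_t^2 .
\]
Thus, once the energies are inverted, such a field is equivalent to a collection of scalars.
\end{remark}

\subsection{One spatial dimension}

\begin{definition}
For $C\subset\{1,\dots,n\}$ let $\omega_C=\sum_{a\in C}\omega_a$, and put $\rho=\prod_{C\ne\emptyset}\omega_C$. We call $\omega\in\C^n$ \textit{non-resonant} if $\rho(\omega)\neq0$. We write $\cI_\omega\subset\C[z]$ for the specialization of $\cI$ at $\omega$, and set $R_\omega=\C[z]/\cI_\omega$ and $m=\binom n2$.
\end{definition}

For $d=1$ we write $u_a$ instead of $z_a$, so that $\cI_\omega$ is generated by $w_j=\sum_a\omega_au_a^j$, $j\ge1$. To a permutation $\sigma\in S_n$ we attach partial sums $s_i$ and a point $u^\sigma\in\C^n$:
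\[
s_0=0,\qquad s_i=\omega_{\sigma(1)}+\dots+\omega_{\sigma(i)},\qquad u^\sigma_{\sigma(i)}=s_{i-1}.
\]
For a power series $F(u)$ with homogeneous components $F_j$, define
\begin{equation}\label{res}
\op{Res}F=\sum_{\sigma\in S_n}\frac{\op{sgn}(\sigma)\,F_m(u^\sigma)}{\prod_{0\le i<j\le n}(s_j-s_i)} .
\end{equation}
Each denominator is a product of distinct forms $\omega_C$, so it divides $\rho$.

\begin{proposition}\label{oneD}
Let $d=1$ and let $\omega$ be non-resonant. Then $\cI_\omega=(w_1,\dots,w_n)$, and $F\in\cI_\omega$ if and only if $\op{Res}(GF)=0$ for all polynomials $G$.
\end{proposition}

\begin{proof}
We first recall why $R_\omega$ is a complete intersection, cf.\ \cite{BGW}. Each $u_a$ is a root of $\prod_c(X-u_c)$. Multiplying this relation by $\omega_au_a^j$ and summing over $a$, we get $w_{n+j}\in(w_j,\dots,w_{n+j-1})$ for $j\ge1$. Hence $w_1,\dots,w_n$ generate $\cI_\omega$. If they vanished at some $u\ne0$, then collecting equal nonzero coordinates and inverting a Vandermonde matrix would give $\omega_C=0$ for some $C\neq\emptyset$. So $R_\omega$ is a complete intersection of degrees $1,\dots,n$. Its top component has degree $m$ and dimension 1, and the multiplication pairing into this component is perfect. It remains to show that $\op{Res}$ is nonzero and vanishes on $\cI_\omega$.

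Consider the polynomials
\[
f_j(u)=\sum_a\int_{u_a}^{u_a+\omega_a}s^j\,ds-\int_0^{\omega_1+\dots+\omega_n}s^j\,ds,\qquad 1\le j\le n .
\]
The leading form of $f_j$ is $w_j$, so the system $f=0$ has no solutions at infinity. Each $u^\sigma$ is a solution, as the integrals telescope. The numbers $s_0,\dots,s_n$ are distinct, so $u^\sigma$ determines $\sigma(1),\sigma(2),\dots$ successively. By B\'ezout's theorem these $n!$ points are all the solutions, and they are simple. The Jacobian $\Delta=\det(\p f_j/\p u_a)$ takes the values
\[
\Delta(u^\sigma)=\op{sgn}(\sigma)\det(s_i^j-s_{i-1}^j)=\op{sgn}(\sigma)\det(s_i^j)=\op{sgn}(\sigma)\prod_{0\le i<j\le n}(s_j-s_i).
\]
The Euler--Jacobi formula \cite[Ch.~5]{GH} says that $\sum_\sigma F(u^\sigma)/\Delta(u^\sigma)=0$ whenever $\deg F<\sum_j(\deg f_j-1)=m$.

Let $F=\sum G_jw_j$ with $G_j$ homogeneous of degree $m-j$. Then $F-\sum G_jf_j$ has degree less than $m$ and agrees with $F$ at all $u^\sigma$. Hence $\op{Res}F=0$. Similarly $\deg(\Delta-\Delta_m)<m$, which gives $\op{Res}\Delta=n!\ne0$.
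\end{proof}

\subsection{A sharp bound on the spatial order}

\begin{theorem}\label{bound}
For every $d\ge1$, the maximal spatial order of an element of $\cP_n$ is $\binom n2$. In particular, $\cP_n$ is a finitely generated $\R[\omega]$-module.
\end{theorem}

\begin{proof}
Take first $\omega=(1,\dots,1)$. It is classical that the complete symmetric polynomial $h_a(u_a,\dots,u_n)$ lies in the ideal generated by the power sums of $u_1,\dots,u_n$. Hence $h_a(\ell(z_a),\dots,\ell(z_n))\in\cI_\omega$ for each linear form $\ell$ on $\C^d$. Taking coefficients with respect to $\ell$, we find that every monomial of degree $a$ in $z_a$ is the lexicographically leading term of an element of $\cI_\omega$. So $R_\omega$ is spanned by the monomials that have degree less than $a$ in $z_a$ for all $a$, and it vanishes in degrees above $m$.

In a given degree, this vanishing is a maximal rank condition on a matrix over $\R[\omega]$. It therefore holds over the field $\R(\omega)$ as well, and Lemma \ref{symbols} gives the upper bound.

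For sharpness take $P=\rho\op{Res}\exp\bigl(\sum_ak_{a1}u_a\bigr)$. Then $\langle P,F\rangle$ is obtained by restricting all $z_a$ to the first coordinate axis and applying $\rho\op{Res}$. By Proposition \ref{oneD}, $P$ is a nonzero element of $\cP_n$, and its spatial order is $m$.
\end{proof}

\begin{remark}
Compositions of finitely many invariant operators have spatial order $O(n)$, since the linear ones have spatial order zero. Thus neither the bracket \eqref{bracket} nor any finite list of operations generates all polynomial invariants. This contrasts with the finite generation of rational invariants used in \cite{KSS}.
\end{remark}

\section{Classification in dimension 3}\label{S3}

Throughout this section $d=2$ and $z_a=(x_a,y_a)$. Polynomial rings in the $z_a$ are bigraded by the degrees in $x$ and in $y$.

\subsection{A brief introduction to Hilbert schemes}

The Hilbert scheme $H_N$ parametrizes the ideals $I\subset\C[x,y]$ of codimension $N$. The \textit{isospectral Hilbert scheme} $X_N\subset H_N\times(\C^2)^N$ is the reduced scheme of tuples $(I,z_1,\dots,z_N)$ such that $z_1,\dots,z_N$ are the zeros of $I$, listed with multiplicities. Let $B$ be the rank $N$ bundle of algebras on $X_N$ with fibre $\C[x,y]/I$, and put $S=\C[z_1,\dots,z_N]$. We use the following results.

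\begin{enumerate}[label=(H\arabic*)]
\item $X_N$ is an irreducible Cohen--Macaulay variety of dimension $2N$ \cite{H1}.
\item $H^i(X_N,B^{\otimes l})=0$ for all $i>0$ and $l\ge0$. The natural map $S\otimes\C[x,y]^{\otimes l}\to\Gamma(X_N,B^{\otimes l})$ is surjective, and it is bijective for $l=0$. This is the vanishing theorem of \cite{H2}, stated there for the direct images under the finite map $X_N\to H_N$.
\item The ideals of codimension $j$ supported at a given point form an irreducible variety of dimension $j-1$ \cite{Bri}. Hence, for a set partition of $\{1,\dots,N\}$ with $r$ blocks, the locus in $X_N$ where the $z_a$ coincide exactly according to this partition is irreducible of dimension $N+r$.
\item The open set $X_N^\circ$ on which $1,x,\dots,x^{N-1}$ is a basis of $B$ is an affine space \cite{H1}. Its coordinates are $x_1,\dots,x_N$ and the coefficients of a polynomial $\Phi$ of degree less than $N$, with $I=\bigl(\prod_a(x-x_a),\,y-\Phi(x)\bigr)$ and $y_a=\Phi(x_a)$.
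\end{enumerate}

Since $X_N$ is reduced and $z_a$ is a zero of $I$, evaluation at $z_a$ defines a homomorphism $\op{ev}_a\colon B\to\cO$. The trace of multiplication gives a splitting $B=\cO\cdot1\oplus B'$, where $B'$ has rank $N-1$. All these objects are equivariant under the torus that scales $x$ and $y$.

\begin{lemma}\label{Koszul}
Let $A$ be $\C$ or a polynomial ring over $\C$, and let $\mathcal B$ be a direct summand of $B$ of rank $e$. Let $\theta\colon\mathcal B\to\cO$ be a homomorphism on $\op{Spec}A\times X_N$ whose zero scheme $Z$ has codimension $e$. Then $Z$ is Cohen--Macaulay, and the following sequence is exact:
\[
0\to A\otimes\Gamma(\Lambda^e\mathcal B)\to\dots\to A\otimes\Gamma(\mathcal B)\stackrel{\theta}\longrightarrow A\otimes S\to\Gamma(Z,\cO_Z)\to0 .
\]
\end{lemma}

\begin{proof}
By (H1), the $e$ local components of $\theta$ form a regular sequence at each point of $Z$. Thus $Z$ is Cohen--Macaulay, and the Koszul complex $\Lambda^\bullet\mathcal B$ resolves $\cO_Z$. Each $\Lambda^i\mathcal B$ is a direct summand of $B^{\otimes i}$, so it has no higher cohomology by (H2). A finite left resolution by such sheaves remains exact after taking global sections.
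\end{proof}

\subsection{Weighted diagonal coinvariants}

Let $D_n(\mathsf q,\mathsf t)$ be the bigraded Hilbert series of $R_{(1,\dots,1)}$. The polarized power sums generate the invariants of $S_n$ in $\C[z]$, so this algebra is the ring of diagonal coinvariants. Haiman \cite{H2} proved that $D_n(1,1)=(n+1)^{n-1}$. By the shuffle theorem \cite{CM}, $D_n=\sum\mathsf q^{\op{dinv}}\mathsf t^{\op{area}}$, summed over the parking functions of length $n$.

\begin{theorem}\label{weighted}
For every non-resonant $\omega\in\C^n$, the algebra $R_\omega$ has bigraded Hilbert series $D_n(\mathsf q,\mathsf t)$. In particular, the space of polynomial solutions of the system
\[
\sum_{a=1}^n\omega_a\,\p_{x_a}^i\p_{y_a}^jf=0,\qquad i+j>0,
\]
has dimension $(n+1)^{n-1}$, as conjectured in \cite{BGW}.
\end{theorem}

\begin{proof}
Put $N=n+1$ and $\omega_N=-(\omega_1+\dots+\omega_n)$. Let $\cJ_\omega\subset S$ be generated by the sums $\sum_{a=1}^N\omega_af(z_a)$ with $f\in\C[x,y]$. This ideal also contains these sums for $f\in S[x,y]$. The polynomials $(x-x_N)^i(y-y_N)^j$ form a basis of $S[x,y]$ over $S$. Hence, in the variables $z_1-z_N,\dots,z_n-z_N$ and $z_N$, we have a bigraded isomorphism
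\begin{equation}\label{shift}
S/\cJ_\omega\simeq R_\omega\otimes\C[x_N,y_N].
\end{equation}

Consider the homomorphism
\begin{equation}\label{theta}
\theta=\sum_{a=1}^N\omega_a\op{ev}_a\colon B\to\cO
\end{equation}
on $X_N$. It vanishes on $1$, so it has the same image as its restriction to $B'$. By (H2) with $l=1$, we get $\theta(\Gamma(B'))=\cJ_\omega$.

A point of $X_N$ lies in the zero scheme $Z$ of $\theta$ if and only if $\sum\omega_a\delta_{z_a}=0$. This means that each cluster of coinciding points has total energy zero. A proper nonempty subset of $\{1,\dots,N\}$ has nonzero total energy, since either it or its complement lies in $\{1,\dots,n\}$. So $Z$ is supported on the locus $z_1=\dots=z_N$. By (H3), it is irreducible of dimension $N+1$. Its codimension is therefore $N-1=\op{rank}B'$.

Lemma \ref{Koszul} now gives $\Gamma(Z,\cO_Z)=S/\cJ_\omega$, together with an exact sequence
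\[
0\to\Gamma(\Lambda^nB')\to\dots\to\Gamma(B')\to S\to S/\cJ_\omega\to0 .
\]
The maps preserve the bigrading, because $\theta$ is torus equivariant. The spaces $\Gamma(\Lambda^iB')$ do not depend on $\omega$, and their bigraded components are finite-dimensional by (H2). Hence the Hilbert series of $S/\cJ_\omega$ is the same for all non-resonant $\omega$. By \eqref{shift} this is also true of $R_\omega$, and we may compute the series at $\omega=(1,\dots,1)$. The solution space of the differential system is the dual of $R_\omega$.
\end{proof}

\subsection{A generating function for all invariants}

We next show that every invariant comes from restricting the fields to a surface swept out by null lines over a curve. The argument is modelled on Haiman's proof of the operator theorem \cite{H2}; see also the discussion in \cite[\S10]{BGW}. Let
\[
\gamma(u)=c_1u+\dots+c_nu^n,
\]
where $c_1,\dots,c_n$ are indeterminates. For $F\in\C[z_1,\dots,z_n]$, let $F^\gamma\in\C[u,c]$ be the result of the substitution $z_a=(u_a,\gamma(u_a))$.

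\begin{lemma}\label{curves}
Let $\omega$ be non-resonant. Then $F\in\cI_\omega$ if and only if $F^\gamma\in(w_1,\dots,w_n)$.
\end{lemma}

\begin{proof}
The substitution takes each generator of $\cI_\omega$ to a combination of the $w_j$ with $j\geq1$. By Proposition \ref{oneD}, this proves one implication.

For the converse, keep the notation of the previous proof. Write the polynomial in (H4) as $\Phi(x)=y_N+\gamma(x-x_N)$, and put $u_a=x_a-x_N$. Then $x_N,y_N,u,c$ are coordinates on $X_N^\circ$. The values of $\theta$ on the basis $(x-x_N)^j$, $0\le j\le n$, are $0,w_1,\dots,w_n$. These generate the ideal of $Z\cap X_N^\circ$, which is therefore nonempty.

The function $\tilde F=F(z_1-z_N,\dots,z_n-z_N)$ restricts to $F^\gamma$ on $X_N^\circ$. By assumption it vanishes on the open subscheme $Z\cap X_N^\circ$ of $Z$. The scheme $Z$ is irreducible, and it has no embedded components because it is Cohen--Macaulay. So $\tilde F$ is zero in $\Gamma(Z,\cO_Z)=S/\cJ_\omega$, and $F\in\cI_\omega$ by \eqref{shift}.
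\end{proof}

With $\op{Res}$ given by \eqref{res} and further indeterminates $\beta_1,\dots,\beta_n$, define the polynomial
\begin{equation}\label{W}
W_n=\rho\cdot\op{Res}\exp\sum_{a=1}^n\bigl(\beta_au_a+k_{a1}u_a+k_{a2}\gamma(u_a)\bigr)\in\R[\omega,k,\beta,c].
\end{equation}

\begin{theorem}[\textbf{Classification of invariant operators}]\label{FFT}
Let $d=2$. The coefficients of $W_n$ with respect to $\beta$ and $c$ belong to $\cP_n$. A polynomial $P(\omega,k)$ belongs to $\cP_n$ if and only if it is a linear combination of these coefficients over $\R[\omega,\rho^{-1}]$. The module $\cP_n[\rho^{-1}]$ is projective of rank $(n+1)^{n-1}$, and its ranks in the bidegrees with respect to $k$ are the coefficients of $D_n(\mathsf q,\mathsf t)$.
\end{theorem}

\begin{proof}
We have $\langle W_n,F\rangle=\rho\op{Res}\bigl(e^{\sum\beta_au_a}F^\gamma\bigr)$. Fix a non-resonant $\omega$. By Proposition \ref{oneD} and Lemma \ref{curves}, this expression vanishes identically in $\beta$ and $c$ exactly when $F\in\cI_\omega$. Thus the coefficients of $W_n$ span $R_\omega^*$. Non-resonant points are dense, so the coefficients annihilate $\cI$ and belong to $\cP_n$.

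Let $A=\R[\omega,\rho^{-1}]$ and $\mathcal R=A[z]/\cI A[z]$. Each bigraded component of $\mathcal R$ is a finitely generated $A$-module. By Theorem \ref{weighted}, its fibres at all maximal ideals have the same dimension. Since $A$ is a reduced finitely generated algebra, the component is projective, and its rank is the corresponding coefficient of $D_n$.

By Lemma \ref{symbols}, $\cP_n[\rho^{-1}]=\op{Hom}_A(\mathcal R,A)$. This module is therefore projective, with fibres $R_\omega^*$ at complex points. The coefficients of $W_n$ span each fibre, so they generate it by Nakayama's lemma. Finally, a polynomial in $\cP_n[\rho^{-1}]$ annihilates $\cI$, and so lies in $\cP_n$.
\end{proof}

\begin{example}
For $n=2$ we have $m=1$, and \eqref{W} gives
\[
W_2=\omega_1(\beta_2+k_{21}+c_1k_{22})-\omega_2(\beta_1+k_{11}+c_1k_{12}).
\]
So, up to time derivatives, the bilinear invariants are the product and the two components of the bracket \eqref{bracket}. For $n=3$ there are four independent invariants of spatial order 3. They cannot be obtained from products and brackets, which give spatial order at most 2.
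\end{example}

\subsection{Counting invariants: The Hilbert and Poincar\'e functions}

Let $h_{n,p}$ be the rank of the part of $\cP_n$ of spatial order $p$. By Theorem \ref{FFT}, the corresponding Poincar\'e function is
\[
\sum_ph_{n,p}\,\mathsf q^p=D_n(\mathsf q,\mathsf q).
\]
Rotations are conjugate in $GL_2(\C)$ to the matrices $\op{diag}(e^{i\psi},e^{-i\psi})$. Hence the rank of the $SO(2)$-invariant part of $\cP_n$ is the constant term of $D_n(\mathsf q,\mathsf q^{-1})$. The first values are given in Table \ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{||c|ccccccc|c|c||}
\hline
$n\backslash p$&0&1&2&3&4&5&6&total&$SO(2)$-invariant\\
\hline\hline
1&1&&&&&&&1&1\\
2&1&2&&&&&&3&1\\
3&1&4&7&4&&&&16&4\\
4&1&6&18&34&37&22&7&125&19\\
\hline
\end{tabular}
\caption{The ranks $h_{n,p}$ of the modules of $(n+1)$-point vertices for $d=2$.}\label{tab}
\end{table}

The same numbers govern nonlinear expressions in a fixed collection of fields, even in a single one.

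\begin{corollary}
Consider the differential polynomials of degree $n$ in $e$ scalar fields that commute with supertranslations and contain in total $p$ spatial and $r$ time derivatives. As $r\to\infty$, the dimension of this space is
\[
\Bigl(\frac{e^n\,h_{n,p}}{n!\,(n-1)!}+o(1)\Bigr)r^{n-1}.
\]
\end{corollary}

\begin{proof}
By polarization, we count the $S_n$-invariants of spatial order $p$ in $\cP_n\otimes(\R^e)^{\otimes n}$. They form a finitely generated torsion-free graded module over $\R[\omega]^{S_n}$. Its rank is $e^nh_{n,p}$, by Galois descent from $\R(\omega)$. Such a module lies between two free graded modules of the same rank. It remains to recall that the dimension of the symmetric polynomials of degree $r$ is asymptotic to $r^{n-1}/(n!\,(n-1)!)$.
\end{proof}

\subsection{Resonances and the Ward identities}

Now let all $N$ energies be independent variables. Consider an $N$-point correlation function of scalar fields, Fourier transformed in the $N$ times. It is a distribution $G(\omega,z)$ on $\R^{3N}$, and invariance under supertranslations means that
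\begin{equation}\label{WI}
\Bigl(\sum_{a=1}^N\omega_a\,b(z_a)\Bigr)G=0\qquad\text{for all }b\in C^\infty(\R^2).
\end{equation}
By density it suffices to take polynomial $b$. Let $\cJ\subset\C[\omega]\otimes S$ be the ideal generated by the resulting factors. For a set partition $\pi$ of $\{1,\dots,N\}$, let $L_\pi\subset\C^{3N}$ be the linear subspace on which the points of each block coincide and the total energy of each block vanishes. None of these subspaces contains another.

\begin{theorem}\label{Ward}
The ideal $\cJ$ has no embedded primes. Its primary decomposition is $\cJ=\bigcap_\pi\cJ_\pi$, where $\cJ_\pi$ is supported on $L_\pi$ and has multiplicity $\prod_{C\in\pi}|C|^{|C|-2}$. The solutions of \eqref{WI} are exactly the sums $G=\sum_\pi G_\pi$ of distributions with $\cJ_\pi G_\pi=0$.
\end{theorem}

By Cayley's formula, the multiplicity is the number of labelled forests whose trees have the blocks of $\pi$ as their vertex sets.

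\begin{proof}
Regard \eqref{theta} as a homomorphism $B\to\cO$ on $\C^N\times X_N$, and let $Z$ be its zero scheme. Suppose that $\pi$ has $r$ blocks. By (H3), the part of $Z$ where the points coincide exactly according to $\pi$ is irreducible of dimension $(N-r)+(N+r)=2N$. Thus $Z$ has codimension $N$, and its components $Z_\pi$ are the closures of these parts. Each $Z_\pi$ projects densely into $L_\pi$.

By Lemma \ref{Koszul} and (H2), $Z$ is Cohen--Macaulay and $\Gamma(Z,\cO_Z)=(\C[\omega]\otimes S)/\cJ$. This ring therefore embeds in the product of the Artinian local rings of $Z$ at the generic points of the $Z_\pi$. The kernel $\cJ_\pi$ of the map from $\C[\omega]\otimes S$ to the factor indexed by $\pi$ is primary, and its radical is the ideal of $L_\pi$. This gives the decomposition.

To find the multiplicity, localize $\C[\omega]\otimes S$ at the generic point of $L_\pi$. The polynomials $\prod_{a\in C}(x-x_a)$, $C\in\pi$, become pairwise comaximal. So for each block $C$ there is a polynomial in $x$ equal to 1 at $x_a$ for $a\in C$, and to 0 at the other $x_a$. Multiplying $b$ by it, we see that the localization of $\cJ$ is generated by the sums $\sum_{a\in C}\omega_ab(z_a)$ over single blocks. At a general point of $L_\pi$ no proper nonempty subset of a block has zero energy. By \eqref{shift} and Theorem \ref{weighted}, the local ring is a tensor product, over the function field of $L_\pi$, of algebras of dimensions $|C|^{|C|-2}$.

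Finally, the germs of distributions at a point form an injective module over the ring of analytic germs \cite[Ch.~VII]{Mal}. By flatness they are also injective over the polynomial ring. A germ of a solution of \eqref{WI} is a homomorphism from $(\C[\omega]\otimes S)/\cJ$ to this module. It extends to $\bigoplus_\pi(\C[\omega]\otimes S)/\cJ_\pi$, which decomposes $G$ locally. A partition of unity gives a global decomposition. The converse follows from $\cJ\subset\cJ_\pi$.
\end{proof}

\section{Field equations for the Carrollian structure}\label{S4}

In this section $d\ge2$ is arbitrary. Let $\Omega=\sqrt g\,dx\,dt$ be the canonical volume element, where $\sqrt g=\sqrt{\det g_{ij}}$. Let $L$ be a scalar differential invariant of any order, smooth on an open set of jets. For instance, $L$ may be any of the rational invariants of \cite{KSS}. We denote by $E=(E^{ij})$ the Euler--Lagrange expression of $\int L\,\Omega$ with respect to $g_{ij}$ in adapted coordinates. It is a natural tensor density on the screen bundle.

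The equations obtained by varying $K$ are determined by $E$. Indeed, if $E=0$ identically, they form a natural covector density $Y$, and the Noether identity gives $D_tY=0$, where $D_\mu$ denotes the total derivative. So the components of $Y$ are locally constant, and they vanish by naturality under dilations of $x$.

\subsection{Equations near vanishing torsion}

\begin{proposition}
Suppose that $L$ is smooth near all jets of structures with $q_1=0$. In the expansion of $E$ about such a structure, the term of degree $n$ has at most $\binom n2$ spatial derivatives on the perturbations. Moreover, on these structures $E^{ij}=\Lambda\sqrt g\,g^{ij}$ for a constant $\Lambda$.
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{reduction}(iii) and Theorem \ref{bound}. For $n=1$ it shows that the restriction of $E$ to metrics independent of $t$ does not depend on the derivatives of $g$. Equivariance under $GL(d)$ gives the second claim.
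\end{proof}

Thus no such field equation, whatever its order, detects the curvature of a Killing horizon. The curvature term of magnetic Carroll gravity \cite{HOOS} requires an additional field.

\subsection{A Lovelock theorem}

Where $Q_1$ has distinct eigenvalues $\lambda_1,\dots,\lambda_d$, let $v_1,\dots,v_d$ be a local orthonormal eigenframe.

\begin{theorem}[\textbf{Carrollian Lovelock theorem}]\label{Lovelock}
If $E$ has order at most 2, then it contains no spatial derivatives of $g$. If moreover $L$ is defined on all jets, then $E$ is the Euler--Lagrange expression of $f(Q_1)\,\Omega$ for a smooth $O(d)$-invariant function $f$. In general, near a jet at which $Q_1$ has distinct eigenvalues, $E$ is the Euler--Lagrange expression of
\[
f(\lambda_1,\dots,\lambda_d)\,\Omega\quad(d\ge3),\qquad
\Bigl(f(\lambda_1,\lambda_2)+\kappa\,\frac{q_2(v_1,v_2)}{\lambda_1-\lambda_2}\Bigr)\Omega\quad(d=2),
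\]
where $\kappa$ is a constant. Conversely, all these Lagrangians give $E$ of order at most 2.
\end{theorem}

\begin{proof}
Write $u=(g_{ij})\in\mathcal V=S^2\R^{d*}$, with jet coordinates $u_\mu$ and $u_{\mu\nu}$, and put $q=u_t$. Greek indices run over $t,1,\dots,d$ and Latin ones over $1,\dots,d$. We regard $E$ as a linear form on $\mathcal V$, and work on a product of convex neighbourhoods in the jet coordinates. For $\varepsilon\in\mathcal V$ and a covector $p$, let $\p_{\varepsilon,p}$ be the derivative in the direction $\delta u_{\mu\nu}=p_\mu p_\nu\varepsilon$. These directions span all second-order directions. We call $p$ spatial if $p_t=0$.

\smallskip
\textit{Step 1: Naturality.} Let $k$ and $\xi$ be spatial covectors. Invariance of $E$ at the origin under the vector fields $(k\cdot x)^3g^{ij}(0)\xi_j\p_i$ and $(k\cdot x)^2\p_t$ gives
\begin{equation}\label{nat}
\p_{k\xi,k}E=0,\qquad \p_{q,k}E=0,
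\end{equation}
where $k\xi$ is the symmetric product. The spatial vector fields that are quadratic in $x$ fix $u$, $q$ and $u_{tt}$, and change the $u_i$ arbitrarily. Invariance under them gives the following.
\begin{itemize}
\item[$(*)$] Each derivative $\p E/\p u_i$ is a linear combination of the derivatives $\p E/\p u_{jl}$ and $\p E/\p u_{jt}$, with coefficients that depend only on the 1-jet.
\end{itemize}

\textit{Step 2: The Helmholtz conditions.} The linearization $\ell=\sigma^{\mu\nu}D_\mu D_\nu+\tau^\mu D_\mu+\dots$ of $E$ is self-adjoint. Its coefficients are bilinear forms on $\mathcal V$, with $\sigma^{\mu\nu}=\sigma^{\nu\mu}$, and they satisfy
\begin{equation}\label{Helm}
\sigma^{\mu\nu}(\varepsilon,\varepsilon')=\sigma^{\mu\nu}(\varepsilon',\varepsilon),\qquad
\tau^\mu(\varepsilon,\varepsilon')+\tau^\mu(\varepsilon',\varepsilon)=2D_\nu\sigma^{\mu\nu}(\varepsilon,\varepsilon').
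\end{equation}
The third derivatives of $u$ must cancel in the second equation, so $p_\nu\,\p_{\varepsilon,p}\sigma^{\mu\nu}=0$. Put
\[
T_r(\varepsilon_0,\dots,\varepsilon_r;p_1,\dots,p_r)=\p_{\varepsilon_1,p_1}\cdots\p_{\varepsilon_r,p_r}E(\varepsilon_0).
\]
By the first equation in \eqref{Helm}, $T_r$ is symmetric in the $\varepsilon_a$, and hence also in the $p_a$. As a quadratic form in $p_a$, it has every other $p_b$ in its kernel. So $T_r$ is unchanged when a multiple of $p_b$ is added to $p_a$, and it vanishes for $r>d+1$. Thus $E$ is polynomial in the second derivatives, a standard property of variational equations \cite{AD}.

Let $r$ be the degree of this polynomial. If $r=0$, then $(*)$ shows that $E$ has no spatial derivatives. Assume $r\ge1$ and put $T=T_r$, which is not identically zero. By $(*)$, $T$ depends only on $u$ and $q$. Let $T_\eta$ denote its derivative with respect to $q$ in the direction $\eta\in\mathcal V$.

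\smallskip
\textit{Step 3: Symmetry of the derivatives of $T$.} Contract the second equation in \eqref{Helm} with a covector $\zeta$, and apply $\p_{\varepsilon_1,p_1}\cdots\p_{\varepsilon_r,p_r}$, where $(p_1)_t=1$ and $p_2,\dots,p_r$ are spatial. By $(*)$, $\tau^i$ has degree at most $r-1$ and $\p\sigma^{\mu\nu}/\p u_i$ has degree at most $r-2$. So only $\tau^t$ and the term $(\p\sigma^{\mu\nu}/\p q)\,u_{t\nu}$ contribute, and we obtain
\begin{equation}\label{top}
\zeta_t\bigl(T_{\varepsilon'}(\varepsilon,\varepsilon_1;p_1)+T_\varepsilon(\varepsilon',\varepsilon_1;p_1)\bigr)=2\,T_{\varepsilon_1}\bigl(\varepsilon,\varepsilon';(\zeta,p_1)\bigr).
\end{equation}
Here the arguments $\varepsilon_a,p_a$ with $a\ge2$ are omitted, and $(\zeta,p_1)$ denotes polarization of the quadratic dependence on $p_1$.

Take $\zeta=p_1$. Permuting $\varepsilon,\varepsilon',\varepsilon_1$, we see that each of the three values of the derivative in \eqref{top} is the mean of the other two. So they are equal. Any tuple $p_1,\dots,p_r$ with a non-spatial member reduces to the above form by elementary operations, and such tuples are dense. Hence the first $q$-derivative of $T$ is symmetric in all its arguments from $\mathcal V$, for all $p_a$. The same then holds for all higher $q$-derivatives.

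\smallskip
\textit{Step 4: The degree $r$ equals 1.} Suppose that $r\ge2$. By elementary operations it suffices to evaluate $T$ when $p_2=k$ is spatial. Fix the other $p_a$. Evaluate the $j$-th $q$-derivative of $T$ on the squares $e_1^2,\dots,e_s^2$ of spatial covectors, where $s=r+1+j$. The result $\Psi(e_1,\dots,e_s,k)$ is quadratic in each argument.

By \eqref{nat} and Step 3, $\Psi$ is unchanged when a multiple of $k$ is added to $e_i$. For the group $SL_2$ acting on the pair $(e_i,k)$, it is therefore a highest weight vector of weight zero, and so an invariant. These groups generate $SL_{s+1}$. Hence $\Psi$ vanishes on linearly dependent tuples, and it vanishes identically when $s\ge d$. This shows that $T$ is polynomial in $q$.

The second equation in \eqref{nat} says that $T$ vanishes when one of its arguments is $q$. Differentiate this in the direction $\eta$ and use Step 3:
\[
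0=T_\eta(q,\dots)+T(\eta,\dots)=T_q(\eta,\dots)+T(\eta,\dots).
\]
So the polynomial $T$ is homogeneous of degree $-1$ in $q$. Hence $T=0$, a contradiction.

\smallskip
\textit{Step 5: Ultralocality.} Now $r=1$. Equation \eqref{top} with spatial $\zeta$ shows that the $\sigma^{i\nu}$ do not depend on $q$. By \eqref{nat}, $\sigma^{ij}(\cdot,q)=0$ for $q$ in an open set, so $\sigma^{ij}=0$.

For fixed $g$, the vector $\sigma^{it}(\varepsilon,\varepsilon)$ is an $SO(d)$-equivariant function of $\varepsilon$ alone. In an orthonormal basis diagonalizing $\varepsilon$, it is fixed by every even change of signs. As $d\ge2$, it vanishes. Thus $E$ is independent of $u_{ij}$ and $u_{it}$, and by $(*)$ also of $u_i$.

\smallskip
\textit{Step 6: The Lagrangian.} By naturality under dilations of $x$, $E$ is homogeneous of degree $\frac d2-1$ in $(u,q,u_{tt})$. The invariant density $L_0=\frac2dE^{ij}g_{ij}$ therefore has Euler--Lagrange expression
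\[
\tfrac2d(E+\ell^*u)=\tfrac2d(E+\ell u)=E .
\]
We have $L_0=\sqrt g\,(\alpha(u_{tt})+f_0)$, where $f_0$ has order at most 1 and $\sqrt g\,\alpha=\frac2d\sigma^{tt}(u,\cdot)$. For fixed $g$, $\alpha$ is an invariant 1-form on the space of $q$, and it is closed by Step 3. If it has an invariant primitive $\varphi(Q_1)$, then $L_0-D_t(\sqrt g\,\varphi)$ is an invariant density of order at most 1, and so has the form $\sqrt g\,f(Q_1)$.

When $L$ is defined on all jets, radial integration from $q=0$ gives such a primitive. In general, the values of $\alpha$ on the vector fields generated by $\mathfrak{so}(d)$ are locally constant and define a character of $\mathfrak{so}(d)$. For $d\ge3$ this character vanishes. So near a point with distinct eigenvalues, a local primitive is a function of the $\lambda_i$.

For $d=2$, the 1-form $\eta\mapsto\eta(v_1,v_2)/(\lambda_1-\lambda_2)$ is the differential of the angle of the eigenframe. Subtracting a constant multiple of it from $\alpha$ removes the character, and this accounts for the term with $\kappa$. Since this 1-form is closed, the term differs locally from a first-order Lagrangian by a total derivative. The other Lagrangians in the statement have first order, which proves the converse.
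\end{proof}

\begin{example}
The function $f=\op{tr}(Q_1^2)-(\op{tr}Q_1)^2+\op{const}$ gives electric Carroll gravity \cite{Hen,HOOS}. Its ultralocality is usually derived by taking a limit of general relativity. By Theorem \ref{Lovelock}, it already follows from covariance and the order of the field equations.
\end{example}

\section{Outlook}

For $d\ge3$ we determined the maximal spatial order in $\cP_n$, but not the rank. The method of Section \ref{S3} depends on properties of the Hilbert scheme that are special to surfaces. For $d=2$, it would be useful to have a basis indexed by labelled trees, and a minimal set of generators of $\cP_n$ over $\R[\omega]$ itself.

Our description of natural operators is complete when the intrinsic torsion vanishes. For invariants of arbitrary Carrollian structures that are regular at $q_1=0$, it gives necessary conditions on each Taylor coefficient. We have not decided which of the admissible leading terms extend to such invariants.

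At null infinity one also imposes Lorentz invariance. At non-resonant energies, Theorem \ref{weighted} reduces this to a system of differential equations in the energies for $N^{N-2}$ unknown functions. Its solutions would give the contact correlators invariant under the full BMS group.

\end{document}
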